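# A short proof of the Bogopolski–Ventura presentation of Mihailova's subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogopolski and Ventura found an explicit presentation of the Mihailova subgroup of $F\times F$ associated with a concise, Peiffer aspherical presentation. We give a short proof that uses only the definitions and the fact that non-trivial elements of a free group have cyclic centralisers. We also prove the converse: both hypotheses are necessary.

## 1. Introduction

### The theorem

Write $g^h=h^{-1}gh$. Let $F$ be the free group on a set $X$, let $(R_i)_{i\in I}$ be non-trivial elements of $F$, and let $H=\langle X\mid R_i\ (i\in I)\rangle$. *Mihailova's subgroup* is
$$M(H)=\{(u,v)\in F\times F : u=v \text{ in } H\}.$$
Let $s_i$ be the root of $R_i$: the unique element that is not a proper power and has $R_i$ as a positive power. Put
$$C=\{(R_i^{\varepsilon})^u : i\in I,\ \varepsilon=\pm1,\ u\in F\}\subseteq F.$$

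We use the definitions of [BV]. The presentation of $H$ is *concise* if $R_i$ is not conjugate to $R_j^{\pm1}$ for $i\ne j$. An *identity among relations* is a sequence $(c_1,\dots,c_l)$ of elements of $C$ with $c_1\cdots c_l=1$ in $F$. The *Peiffer transformations* of a sequence are:

- the exchange of two consecutive terms $(a,b)$ for $(b,a^b)$;
- the deletion or insertion of two consecutive terms $(c,c^{-1})$.

The presentation is *Peiffer aspherical* if these transformations carry every identity among relations to the empty sequence (see also [CCH]).

Define
$$G=\big\langle\, X,\ t_i\ (i\in I)\ \big|\ [\,t_j,\ (t_i^{-1}R_i)^u\,],\ \ [\,t_i,\ s_i\,]\quad (i,j\in I,\ u\in F)\,\big\rangle .$$
The assignment
$$x\mapsto(x,x)\quad(x\in X),\qquad t_i\mapsto(1,R_i)$$
defines a homomorphism $\pi\colon G\to M(H)$, because $(t_i^{-1}R_i)^u$ is sent to $(R_i^u,1)$ and $s_i$ commutes with $R_i$. Since $\pi(u)=(u,u)$ for $u\in F$, we may regard $F$ as a subgroup of $G$.

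**Theorem 1** (Bogopolski–Ventura). *If the presentation of $H$ is concise and Peiffer aspherical, then $\pi\colon G\to M(H)$ is an isomorphism.*

For finite $X$ and $I$ this is exactly [BV, Theorem 1.1], where the copies of $F$, $x_k$ and $R_i$ in $G$ are called $D_n$, $d_k$ and $r_i$. Finiteness is not needed below.

### Previous work

Let the presentation of $H$ be finite. Mihailova [Mi] showed that $M(H)$ is finitely generated and that its membership problem is equivalent to the word problem of $H$. Grunewald [Gr] showed that $M(H)$ is not finitely presentable when $H$ is an infinite proper quotient of $F$. Bogopolski and Ventura proved Theorem 1 as a partial answer to a question of Grigorchuk. Theirs is the only earlier proof I know.

Their proof [BV, §3] assigns an identity among relations to each word that maps to $(1,1)$. It then lifts each Peiffer transformation back to an operation on words. For an exchange, this requires explicit formulas for a new word, a recomputation of its prefix products and its identity, and a comparison with the old word that splits according to a sign. A second construction handles deletions, and a third, for insertions, is left to the reader.

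### What is new

The main contribution is the proof in Section 2. It uses a map in the opposite direction, from sequences to $G$, defined one term at a time. Each $c\in C$ has a canonical lift $\tau(c)\in G$, which depends only on the element $c$ and not on how it is written. Two one-line equations then show that the product of the lifts is unchanged by Peiffer transformations. No transformation has to be lifted, so the three word constructions, the prefix products and the sign cases all disappear.

Section 3 proves the converse of Theorem 1 and identifies $\ker\pi$ for every concise presentation. I have not seen these statements elsewhere. They are not used in the proof of Theorem 1.

The ingredients are classical. Peiffer transformations were used to present fibre products in [BBMS] and [BV], and cyclic centralisers enter [BV] in the deletion case. Equation (2) below is a form of the Peiffer identity from the theory of crossed modules [Wh, BH]; see [Hu] for its history. No result of that theory, and no result of [BV], is used.

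## 2. Proof of Theorem 1

We use the standard fact that the centraliser of an element $R\neq1$ of a free group is the infinite cyclic group generated by its root [LS, §I.2]. It follows that $R$ is not conjugate to $R^{-1}$. Indeed, if $R^u=R^{-1}$, then $u$ and $R$ both centralise $u^2\ne1$, so they commute, giving $R^2=1$.

**Step 1: the lift.** For $c=(R_i^\varepsilon)^u\in C$ put
$$\tau(c)=(t_i^\varepsilon)^u\in G.$$
This depends only on $c$. By conciseness and the facts above, $c$ determines $i$ and $\varepsilon$, and it determines $u$ up to left multiplication by a power of $s_i$, which commutes with $t_i$. Directly from the definition, for $c\in C$ and $u\in F$,
$$\tau(c^{-1})=\tau(c)^{-1},\qquad \tau(c^u)=\tau(c)^u,\qquad \pi(\tau(c))=(1,c). \tag{1}$$
The subgroup $T$ generated by $\tau(C)$ contains every $t_i$ and is normalised by $F$. Hence $T$ is normal and $G=FT$.

**Step 2: invariance.** The first family of relators says that $t_i^{-1}R_i$ commutes with every $ut_ju^{-1}$, and so centralises $T$. Thus $t_i$ and $R_i$ induce the same automorphism of $T$ by conjugation. Taking inverses and conjugates, so do $\tau(b)$ and $b$ for every $b\in C$. Hence, for $a,b\in C$,
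$$\tau(a)\,\tau(b)=\tau(b)\,\tau(a)^{b}=\tau(b)\,\tau(a^b). \tag{2}$$
By (2) and the equation $\tau(c)\tau(c^{-1})=1$, Peiffer transformations of a sequence $(c_1,\dots,c_l)$ do not change the product $\tau(c_1)\cdots\tau(c_l)$.

**Step 3: conclusion.** Since $G=FT$, the elements of $G$ are the products $g=u\,\tau(c_1)\cdots\tau(c_l)$ with $u\in F$, $l\geq0$ and $c_k\in C$. By (1),
$$\pi(g)=(u,\ u\,c_1\cdots c_l). \tag{3}$$
These pairs are exactly the elements of $M(H)$, so $\pi$ is onto. If $\pi(g)=(1,1)$, then $u=1$ and $(c_1,\dots,c_l)$ is an identity among relations. By asphericity it can be carried to the empty sequence, so $g=1$ by Step 2. ∎

## 3. The converse

**Theorem 2.** *If $\pi$ is injective, then the presentation of $H$ is concise and Peiffer aspherical. Moreover, for every concise presentation, $\ker\pi$ is isomorphic to the group of identities among relations modulo Peiffer transformations.*

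*Proof.* Suppose that $R_j=(R_i^\varepsilon)^u$ with $i\neq j$. Then $t_j^{-1}(t_i^\varepsilon)^u$ lies in $\ker\pi$. It is non-trivial in $G$, because its exponent sum in $t_j$ is $-1$ and every relator of $G$ is a commutator. So injectivity of $\pi$ forces conciseness.

Now assume conciseness. Steps 1 and 2 and formula (3) apply, since they did not use asphericity.

We recall the standard group of Peiffer classes (compare [Pr]). Call one finite sequence in $C$ *equivalent* to another if Peiffer transformations carry the first to the second. This is an equivalence relation, because an exchange can be undone:
$$(b,a^b)\to(b,a^b,b^{-1},b)\to(b,b^{-1},a,b)\to(a,b).$$
The classes form a group $P$ under concatenation. It is generated by the classes $\bar c$ of the one-term sequences $(c)$, and the inverse of $\bar c$ is the class of $(c^{-1})$. Termwise conjugation preserves Peiffer transformations, so $F$ acts on $P$ by automorphisms.

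In the semidirect product $F\ltimes P$, the exchange rule gives
$$\bar b^{-1}\,\bar a\,\bar b=\overline{a^b}=b^{-1}\,\bar a\,b\qquad(a,b\in C).$$
Thus $\bar R_i^{-1}R_i$ centralises the normal subgroup $P$, and so do all its conjugates. Also $s_i$ commutes with $\bar R_i$. Hence there is a homomorphism $\rho\colon G\to F\ltimes P$ that is the identity on $F$ and sends $t_i$ to $\bar R_i$. It satisfies $\rho(\tau(c))=\bar c$ for all $c\in C$.

By Step 2, the assignment $\bar c\mapsto\tau(c)$ defines an epimorphism $P\to T$. It has the left inverse $\rho|_T$, so it is an isomorphism. By (3), it carries the subgroup of classes of identities among relations onto $\ker\pi$. That subgroup is trivial exactly when the presentation is Peiffer aspherical. ∎
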